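# A short proof of the Feng–Käenmäki theorem on self-affine sets in analytic curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng and Käenmäki proved that an analytic curve in $\mathbb R^n$ lying in no hyperplane contains a non-trivial self-affine set if and only if it is an affine image of an arc of the moment curve. We give a short, self-contained proof. In a suitable frame, a single map of the system is triangular with diagonal $\lambda,\lambda^2,\dots,\lambda^n$, and its left eigenvectors are the required coordinates. The argument also applies to non-degenerate $C^n$ curves.

## 1. Introduction

A non-empty compact set $E\subset\mathbb R^n$ is *self-affine* if $E=f_1(E)\cup\dots\cup f_\ell(E)$, where the $f_i$ are invertible affine maps that strictly contract the Euclidean metric. It is *non-trivial* if it has more than one point.

An *analytic curve* is a non-constant continuous map $\gamma\colon[a,b]\to\mathbb R^n$ that is real analytic on $(a,b)$. Singular points and self-intersections are allowed, and only continuity is required at the endpoints. As in [3], the image of $\gamma$ is also called a curve. The *moment curve* is
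$$\eta(t)=(t,t^2,\dots,t^n).$$

**Theorem 1** (Feng–Käenmäki [3, Theorem A]). *Let $n\ge2$, and let $\gamma\colon[a,b]\to\mathbb R^n$ be an analytic curve whose image $\Gamma$ lies in no affine hyperplane. Then $\Gamma$ contains a non-trivial self-affine set if and only if $\Gamma=A(\eta([c,d]))$ for some invertible affine map $A$ and some $c<d$.*

### Previous work

Bandt and Kravchenko [1, Theorem 3] showed that segments and parabolic arcs are the only $C^2$ plane curves that are themselves self-affine. Theorem 1, which answers a question of Mattila, treats arbitrary self-affine subsets in every dimension.

The only proof of Theorem 1 that I know is the original one. After localizing, it proceeds as follows.

1. It puts one map of the system in real Jordan form.
2. It reparametrizes the curve by the analytic inverse function theorem and derives a functional equation for it.
3. It excludes Jordan blocks of size greater than one, in three separate cases.
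4. It solves the functional equation, obtaining $(t,t^{p_2},\dots,t^{p_n})$ with unknown exponents.
5. It repeats the argument at a second fixed point and compares degrees of polynomials to get $p_k=k$.

### What is new

The proof in Section 2 replaces all five stages by Taylor's formula and one short lemma about limits of linear forms. We work at a fixed point where $\gamma',\dots,\gamma^{(n)}$ are independent, and use these derivatives as a basis. This fixes the exponents from the start. It also forces the eigenvalues to be real and distinct, so there are no cases to consider. Beyond calculus and elementary linear algebra, we use only Baire's theorem and the identity theorem for analytic functions.

The lemma involves no analyticity, so the same proof gives a $C^n$ version of the theorem. This version and a short example answer two questions about $C^2$ curves raised in [3]. They are in Section 3, which is not needed for Theorem 1.

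Several ingredients are borrowed. The localization by Baire's theorem and the maps used for the "if" direction come from [3]. In the plane, [1] already works at a fixed point of non-zero curvature and finds the eigenvalues $\lambda,\lambda^2$. Both papers use the principle that a function invariant under a contraction and continuous at its fixed point is constant. They apply it to derivatives of the curve. We apply it to quotients of eigenfunctions, as in the classical uniqueness proof for Koenigs' linearization.

## 2. Proof of Theorem 1

### The lemma

We write $x_1,\dots,x_n$ for the coordinates of a column vector $x$.

**Lemma 2.** *Let $M$ be an invertible real $n\times n$ matrix with $M^m\to0$ as $m\to\infty$. Let $K\subset\mathbb R^n\setminus\{0\}$ be non-empty, with $MK\subset K$. Suppose that $x_1\ne0$ for all $x\in K$ near $0$, and that*
$$\frac{x_k}{x_1^k}\to1\quad\text{as }x\to0\text{ in }K\qquad(k=1,\dots,n).\tag{1}$$
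*Then $UK\subset\eta(\mathbb R)$ for some invertible matrix $U$.*

*Proof.* Every orbit $M^mx$ in $K$ tends to $0$, so $0$ is an accumulation point of $K$. Limits are taken as $x\to0$ in $K$ unless stated otherwise.

If $r_j$ is the first non-zero entry of a row vector $r$, then $rx/x_1^j\to r_j$ by (1). Hence, for every row vector $r$,
$$\frac{rx}{x_1^k}\text{ has a finite limit if and only if }r_1=\dots=r_{k-1}=0,\text{ and the limit is then }r_k.\tag{2}$$
In particular $(Mx)_1/x_1\to\lambda:=M_{11}$. Since $Mx$ also tends to $0$ in $K$, (1) gives
$$\frac{(Mx)_k}{x_1^k}=\frac{(Mx)_k}{(Mx)_1^k}\left(\frac{(Mx)_1}{x_1}\right)^k\to\lambda^k.$$
Applying (2) to each row of $M$, we see that $M$ is upper triangular with diagonal $\lambda,\lambda^2,\dots,\lambda^n$.

As $M$ is invertible and $M^m\to0$, we have $0<|\lambda|<1$, so the diagonal entries are distinct. Solving for the entries from left to right, we therefore find row vectors
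$$u_k=(0,\dots,0,1,*,\dots,*),\qquad u_kM=\lambda^ku_k,$$
with the $1$ in position $k$. By (2), $u_1x\ne0$ for $x\in K$ near $0$, and $u_kx/(u_1x)^k\to1$.

Now fix $x\in K$. Then $\lambda^mu_1x=u_1M^mx\neq0$ for large $m$, and
$$\frac{u_kx}{(u_1x)^k}=\frac{u_kM^mx}{(u_1M^mx)^k}\to1\quad\text{as }m\to\infty.$$
Thus $u_kx=(u_1x)^k$ for every $k$. Take $U$ to be the matrix with rows $u_1,\dots,u_n$, which has determinant $1$. ∎

### The "only if" direction

Let $E\subset\Gamma$ be a non-trivial self-affine set. A *piece* of $E$ is a set $f(E)$ with $f=f_{i_1}\circ\dots\circ f_{i_q}$ and $q\ge1$. Every piece is a subset of $E$ with more than one point, and every point of $E$ lies in pieces of arbitrarily small diameter.

**Step 1.** *The function $W=\det(\gamma',\dots,\gamma^{(n)})$ has at most countably many zeros in $(a,b)$.*

Since $W$ is analytic, it suffices to show that $W\not\equiv0$. This is the classical Wronskian criterion (see [2]), and we recall a proof.

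Suppose $W\equiv0$. Take the least $k\le n$ such that $\gamma',\dots,\gamma^{(k)}$ are everywhere dependent. Then $k\ge2$, as $\gamma$ is non-constant. Near a point $s$ where $\gamma',\dots,\gamma^{(k-1)}$ are independent, Cramer's rule expresses $\gamma^{(k)}$ as a combination of them with analytic coefficients. Differentiating repeatedly shows that all derivatives of $\gamma$ at $s$ lie in the span $V$ of $\gamma'(s),\dots,\gamma^{(k-1)}(s)$. By analyticity and continuity, $\Gamma\subset\gamma(s)+V$. This is impossible, since $\dim V<n$.

**Step 2.** *Some piece $f(E)$ lies in $\gamma(I)$, where $I\subset(a,b)$ is a compact interval on which $\gamma$ is injective and $W$ has no zeros.*

If $W(t)\ne0$ then $\gamma'(t)\ne0$, so $t$ lies in such an interval $I$ with rational endpoints. By Step 1, only countably many points of $[a,b]$ remain. Hence $E$ is covered by countably many compact sets, each of which is a point or such an arc $\gamma(I)$. By Baire's theorem, one of them contains a non-empty relatively open subset of $E$, and therefore a piece. This set must be an arc, because a piece has more than one point.

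**Step 3.** *The piece $f(E)$ is infinite, and $B(f(E))\subset\eta(\mathbb R)$ for some invertible affine map $B$.*

Let $p$ be the fixed point of $f$, and put $K=f(E)\setminus\{p\}$. Then $K$ is non-empty. Also $f(K)\subset K$, because $f(E)\subset E$ and $f$ is injective. Orbits in $K$ converge to $p\notin K$, so $K$ is infinite and $p=\gamma(\tau)$ for some $\tau\in I$.

Since $W(\tau)\ne0$, we may use affine coordinates with origin $p$ and basis $\gamma^{(k)}(\tau)/k!$, $k=1,\dots,n$. In these coordinates $f$ is an invertible matrix $M$ with $M^m\to0$, and Taylor's formula reads
$$\gamma_k(t)=(t-\tau)^k+o(|t-\tau|^n)\qquad(k=1,\dots,n).$$
The continuous injection $\gamma|_I$ is a homeomorphism onto its image. So if $x=\gamma(t)$ tends to $0$ in $K$, with $t\in I$, then $t\to\tau$ and $t\ne\tau$. Thus $K$ satisfies the hypotheses of Lemma 2.

Let $B$ be this change of coordinates followed by the matrix $U$ of the lemma. Then $B(K)\subset\eta(\mathbb R)$ and $B(p)=0=\eta(0)$.

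**Step 4.** *Conclusion.*

Put $\sigma=B\circ\gamma$. By Step 3, each function $\sigma_k-\sigma_1^k$ has infinitely many zeros in the compact interval $I\subset(a,b)$. It therefore vanishes on $(a,b)$ by the identity theorem, and on $[a,b]$ by continuity. Hence
$$\gamma=B^{-1}\circ\eta\circ\sigma_1.$$
As $\sigma_1$ is continuous and non-constant, its image is an interval $[c,d]$ with $c<d$. Thus $\Gamma=B^{-1}(\eta([c,d]))$. ∎

### The "if" direction

We show that $\Gamma=A(\eta([c,d]))$ is itself self-affine. Cut $[c,d]$ into $N$ equal intervals. These are the images of $[c,d]$ under maps $h_i(t)=t/N+\beta_i$, where $|\beta_i|\le2\max(|c|,|d|)$. Define affine maps $F_i$ by
$$F_i(x)_k=\beta_i^k+\sum_{j=1}^k\binom kj\beta_i^{k-j}N^{-j}x_j\qquad(k=1,\dots,n).$$
By the binomial theorem, $F_i\circ\eta=\eta\circ h_i$. So $\Gamma$ is the union of its images under the maps $A\circ F_i\circ A^{-1}$.

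The linear part of $F_i$ is triangular with non-zero diagonal, and its entries are $O(1/N)$ uniformly in $i$. Since $A$ is fixed, all the maps $A\circ F_i\circ A^{-1}$ are invertible Euclidean contractions once $N$ is large. This completes the proof of Theorem 1. ∎

## 3. Complements

### Curves of class $C^n$

**Corollary 3.** *Let $\gamma\colon[a,b]\to\mathbb R^n$ be continuous, and of class $C^n$ on $(a,b)$. Suppose that $\det(\gamma',\dots,\gamma^{(n)})$ has at most countably many zeros. Then every non-trivial self-affine set $E\subset\gamma([a,b])$ lies in an affine image of $\eta(\mathbb R)$.*

*Proof.* Steps 2 and 3 use only these hypotheses, and they give $E\subset(B\circ f)^{-1}(\eta(\mathbb R))$. ∎

In the remark closing Section 3 of [3], Feng and Käenmäki ask the following questions.

- Must a self-affine subset of a $C^2$ plane curve lie in an analytic curve?
- Can a self-affine set lie in a strictly convex $C^2$ plane curve but in no parabola?

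If "strictly convex" means that the curvature never vanishes, Corollary 3 answers the second question negatively. If it has its usual geometric meaning, the next example answers it positively. The example also answers the first question negatively, and shows that "at most countably many zeros" in Corollary 3 cannot be weakened to "a nowhere dense set of zeros".

**Example 4.** *There is a self-affine set that lies on the graph of a strictly convex $C^2$ function but in no analytic curve.*

Let $C$ be the middle-third Cantor set. Define $\varphi$ on $[0,1]$ by
$$\varphi(0)=\varphi'(0)=0,\qquad\varphi''(t)=\operatorname{dist}(t,C).$$
Since $C$ is nowhere dense, $\varphi'$ is strictly increasing. So $\varphi$ is a strictly convex $C^2$ function and $\varphi(1)>0$. Put $E=\{(t,\varphi(t)):t\in C\}$.

For $j\in\{0,2\}$ and $t\in[0,1]$ we have $\varphi''((t+j)/3)=\varphi''(t)/3$. Hence
$$L_j(t)=\varphi\Big(\frac{t+j}3\Big)-\frac{\varphi(t)}{27}$$
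is affine, with slope $\varphi'(j/3)/3\in[0,1/3]$. Extend it affinely to $\mathbb R$. The maps
$$g_j(x,y)=\Big(\frac{x+j}3,\ \frac y{27}+L_j(x)\Big)$$
are invertible affine contractions, and $E=g_0(E)\cup g_2(E)$. So $E$ is self-affine.

Since $L_0=0$, the set $E$ contains the points $(3^{-m},27^{-m}\varphi(1))$, $m\ge0$, of the cubic $y=\varphi(1)x^3$. If $Q$ is a non-zero polynomial of degree at most $2$, then $Q(x,\varphi(1)x^3)$ is a non-zero polynomial, because the monomials $1,x,y,x^2,xy,y^2$ give distinct powers of $x$. Thus $Q$ cannot vanish on $E$. So $E$ lies in no line or parabola, and by Theorem 1 it lies in no analytic curve. ∎

### Algebraic surfaces

For completeness we also prove the second theorem of [3]. The proof is a condensed form of their finite-dimensionality argument.

**Theorem 5** ([3, Theorem B]). *If a real polynomial $P$ vanishes on a non-trivial self-affine set $E$, then its zero set is unbounded.*

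*Proof.* Let $V$ be the finite-dimensional space of polynomials of degree at most $\deg P$ that vanish on $E$. Since $f_1(E)\subset E$, the injective linear map $Q\mapsto Q\circ f_1$ sends $V$ into $V$, and hence onto $V$. So $P\circ f_1^{-m}\in V$ for all $m\ge1$. Thus $P$ vanishes on the sets $f_1^{-m}(E)$, whose diameters tend to infinity. ∎
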